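\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\V}{\mathcal V}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Strip deformations and crooked planes\\ for positive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drumm proved that every finitely generated free Fuchsian group is the linear part of a Margulis spacetime. We prove an analogue in higher Teichm\"uller theory. Let $G$ be any split simple real Lie group, and let $V$ be an irreducible $G$-module whose highest weight lies in the root lattice and satisfies an explicit condition. The condition holds for all weights of odd height, for the adjoint module and, in rank at least three, for all regular weights. Then every positive representation in $G$ of the fundamental group of a non-compact surface has an affine deformation that acts properly on $V$. The boundary holonomy is arbitrary and the surface may have infinite type. The deformations are made by inserting strips along arcs. When the arcs are finite in number and have distinct endpoints, we obtain an open cone of proper deformations, fundamental domains bounded by generalised crooked planes, and handlebody quotients.

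\medskip
\noindent\textbf{Keywords:} strip deformations, Margulis spacetimes, total positivity, crooked planes
\end{abstract}

\section{Introduction}

This paper extends the construction of Margulis spacetimes by strip deformations from hyperbolic surfaces to positive representations in all split simple groups. We begin with the background to the problem, and then state the results.

\subsection{Historical context}

Milnor \cite{Mil} asked whether a group acting properly discontinuously on $\R^n$ by affine maps must be virtually polycyclic. Margulis \cite{Mar} answered negatively, with free groups acting on the Minkowski space $\R^{2,1}$. The next question is which linear groups occur as linear parts of such actions.

\paragraph{Margulis spacetimes.}
In dimension three the answer is known. The linear part of a non-solvable example is virtually a Fuchsian group \cite{FrG}, and it is not cocompact \cite{Mess}. Conversely, Drumm \cite{Dr1,Dr2} showed that \emph{every} finitely generated free Fuchsian group occurs, including those with cusps. He did so by building fundamental domains bounded by \emph{crooked planes}.

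\paragraph{Strip deformations.}
Danciger, Gu\'eritaud and Kassel \cite{DGK} related Drumm's construction to Thurston's operation \cite{Th} of inserting a strip along an arc of a hyperbolic surface. They parametrised the Margulis spacetimes with a given convex cocompact linear part by weighted filling systems of arcs. Panda \cite{Pa} extended the parametrisation to crowned surfaces. There the spikes are decorated, some strips are parabolic, and the spacetime carries a family of disjoint light-like lines called \emph{photons}.

\paragraph{Higher dimension.}
Abels, Margulis and Soifer \cite{AMS} found proper actions with linear part Zariski dense in $\mathrm{SO}(p+1,p)$ for $p$ odd, and showed that there are none for $p$ even. Smilga \cite{Sm2} gave a general sufficient condition. For a split group $G$ and an irreducible module $V$ it reads:
\begin{equation}\label{smilga}
\text{the longest element $w_0$ of the Weyl group acts non-trivially on the zero weight space $V^0$.}
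\end{equation}
These theorems produce \emph{some} free group, generated by strongly contracting elements. They do not allow the linear part to be prescribed, as Drumm's theorem does.

The natural replacements for Fuchsian groups are the positive representations of Fock and Goncharov \cite{FG}. \v{Z}ager Korenjak \cite{ZK} introduced higher strip deformations for convex cocompact Fuchsian groups acting irreducibly on $\R^{4n-1}$. Burelle and \v{Z}ager Korenjak \cite{BZ} treated positive Anosov representations of free groups in $\mathrm{SO}(2n,2n-1)$ acting on $\R^{4n-1}$, and obtained crooked fundamental domains and handlebody quotients. Their paper is the closest to this one. For closed surfaces the picture is different: see \cite{La,DZ} for obstructions and \cite{BCS} for recent examples.

\subsection{Main results of the paper}

\paragraph{Positive representations.}
Let $G$ be the group of real points of a split simple adjoint algebraic group. Write $\alpha_j$ for the simple roots and $\omega_j$ for the fundamental weights, and define $j^*$ by $w_0\alpha_j=-\alpha_{j^*}$. Let $V$ be the irreducible $G$-module with highest weight
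\[
\lambda=\sum_j\lambda_j\omega_j=\sum_j M_j\alpha_j\neq0 .
\]
The $M_j$ are positive integers, and their sum is the \emph{height} $\hgt\lambda$.

\begin{definition}
The module $V$ is \emph{of strip type} if one of the following holds:
\begin{itemize}
\item[(A)] $\hgt\lambda$ is odd;
\item[(B)] for some $i$ with $\lambda_i>0$, the weight $\lambda-\lambda_i(\omega_i+\omega_{i^*})$ is a sum, possibly empty, of positive roots.
\end{itemize}
\end{definition}

Let $S$ be a surface cut along \emph{arcs} into ideal polygons, called \emph{tiles} (Section \ref{surf}). It may have punctures and crowns, be non-orientable, or have infinite type. Put $\Ga=\pi_1S$. An \emph{affine deformation} of $\rho:\Ga\to G$ is an action $\ga\cdot z=\rho(\ga)z+u(\ga)$ on $V$, where $u$ is a cocycle. In Section \ref{strips} we define the \emph{strip deformations} of a positive representation along the arcs of $S$.

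\begin{theorem}\label{main}
Let $V$ be of strip type and let $\rho:\Ga\to G$ be any positive representation. Then some strip deformation of $\rho$ acts freely and properly discontinuously on $V$.

If $S$ has finitely many tiles, then every strip deformation does so. Moreover, for each of them there are constants $c,C>0$ such that
\[
\|z\|+\|\ga\cdot z\|\ \geq\ c\,|\ga|-C\qquad\text{for all }\ga\in\Ga,\ z\in V,
\]
where $|\ga|$ is the word length.
\end{theorem}

Nothing is assumed about the holonomy around the punctures. It may be loxodromic, unipotent or neither, so $\rho$ need not be Anosov. Taking $G=\mathrm{PGL}_2(\R)$ and $V=\R^{2,1}$ gives back the existence statement in Drumm's theorem.

\begin{corollary}\label{list}
The conclusion of Theorem \ref{main} holds in each of the following cases:
\begin{enumerate}
\item $V$ is the adjoint module, for any $G$;
\item $G$ has rank at least three, and $\lambda$ is any regular weight in the root lattice;
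\item $V$ satisfies \eqref{smilga}, and either $\dim V^0=1$ or $G=\mathrm{PGL}_3(\R)$.
\end{enumerate}
\end{corollary}

\paragraph{Crooked planes.}
Call the tiling \emph{separated} if it has finitely many tiles and no two arcs of the universal cover share an endpoint. This is the analogue of the convex cocompact setting of \cite{DGK}. It covers, for instance, the restriction of a Hitchin representation to a subsurface with boundary (Section \ref{surf}).

\begin{theorem}\label{crooked}
Let $V$ be of strip type, let $\rho$ be positive, and let the tiling be separated. There is an open convex cone in $H^1_\rho(\Ga,V)$ that contains the classes of all strip deformations and has the following properties. Each of its classes acts properly on $V$, with a fundamental domain bounded by finitely many disjoint Lipschitz hypersurfaces, each homeomorphic to a hyperplane. If $\dim V\geq6$, the quotient is homeomorphic to the interior of a handlebody.
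\end{theorem}

The hypersurfaces are the zero sets of the values of certain zero-sum games. The minimax theorem is what makes their two sides fit together.

\paragraph{Decorated Margulis spacetimes.}
Photons and their handedness make sense in every $V$ of strip type (Section \ref{deco}), and the decorations of \cite{Pa} persist.

\begin{theorem}\label{photons}
In the setting of Theorem \ref{main}, suppose that each tile has at most one spike. Then every strip deformation preserves a family of photons, one for each spike of the universal cover. These photons are pairwise disjoint, and all pairs have the same handedness.
\end{theorem}

Two things are not proved here. Being of strip type implies \eqref{smilga} but is more restrictive, and we do not know whether Theorem \ref{main} holds under \eqref{smilga} alone. Also, unlike \cite{DGK,Pa}, we do not parametrise all proper deformations of $\rho$.

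The use of neutral vectors to detect properness goes back to Margulis \cite{Mar}. Tile maps are taken from \cite{DGK}, and the idea that positivity should fix the sign of the contribution of each strip is that of \cite{BZ}. The new ingredients are a lower bound for this contribution in a general module, the treatment of even heights, and the definition of crooked planes by games.

Section \ref{prelim} collects the facts on total positivity that we use. Section \ref{neutral} proves the lower bound, and Section \ref{strips} defines strip deformations. Theorem \ref{main} and Corollary \ref{list} are proved in Section \ref{proof}, Theorem \ref{crooked} in Section \ref{planes}, and Theorem \ref{photons} in Section \ref{deco}.

\section{Preliminaries}\label{prelim}

\subsection{Split groups and their modules}

Fix opposite Borel subgroups $B^\pm=TN^\pm$ of $G$ and Chevalley generators $e_j,f_j$. Since $G$ is adjoint, the simple roots identify $T$ with a product of copies of $\R^\times$. Let $T_{>0}$ be the subgroup on which all of them are positive.

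Let $v$ be a highest weight vector of an irreducible module for the Lie algebra of $G$. Let $v^*$ be the covector that equals $1$ on $v$ and vanishes on the other weight spaces. A \emph{monomial} is a vector $X_1\cdots X_r\,v$ in which each $X_k$ is one of the $e_j$ or $f_j$.

\begin{fact}[Lusztig]\label{lusztig}
The covector $v^*$ is non-negative on every monomial.
\end{fact}

In simply laced type this holds because $e_j$ and $f_j$ have non-negative matrices in the canonical basis, which contains $v$ \cite[Theorem 22.1.7]{Lu1}. The other types follow by folding. The Lie algebra embeds in a simply laced one so that each $e_j$, and each $f_j$, is a sum of Chevalley generators. Our module is then the one generated by the highest weight vector of a module for the larger algebra.

Let $\dot w_0\in G$ be the product of the elements $\exp(-e_j)\exp(f_j)\exp(-e_j)$ along a reduced word for $w_0$. It has the standard properties
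\begin{equation}\label{w0}
\mathrm{Ad}(\dot w_0)e_j=-f_{j^*},\qquad \mathrm{Ad}(\dot w_0)f_j=-e_{j^*},\qquad
\dot w_0v\text{ is a positive multiple of a monomial.}
\end{equation}

\subsection{Positive flags}

Let $N_{>0}\subset N^+$ be the set of products $\exp(s_1e_{j_1})\cdots\exp(s_le_{j_l})$ with all $s_k>0$, where $(j_1,\dots,j_l)$ is a reduced word for $w_0$. Define $N^-_{>0}$ in the same way using the $f_j$. By \cite{Lu2}, $N_{>0}$ does not depend on the word. It is an open subsemigroup of $N^+$, it is normalised by $T_{>0}$, and it is stable under multiplication on either side by its closure. The same holds for $N^-_{>0}$.

Let $\pi_j:N^+\to\R$ be the homomorphism with $\pi_j(\exp(se_k))=\delta_{jk}s$. On $N_{>0}$ it is the sum of the parameters $s_k$ for which $j_k=j$. This has two consequences.
\begin{itemize}
\item A subset of $N_{>0}$ on which all $\pi_j$ are bounded is relatively compact in $N^+$.
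\item If $t\in T$ conjugates some element of $N_{>0}$ into $N_{>0}$, then $t\in T_{>0}$. The same holds for $N^-_{>0}$.
\end{itemize}

A \emph{flag} is a point of $G/B^+$. Let $b^\pm$ be the flags fixed by $B^\pm$. A pair of flags is \emph{transverse} if it lies in the $G$-orbit of $(b^-,b^+)$.

\begin{definition}
A tuple of at least three flags is \emph{positive} if some element of $G$ takes it to
\[
(b^+,\ b^-,\ p_1b^-,\ p_1p_2b^-,\ \dots),\qquad p_k\in N_{>0}.
\]
\end{definition}

By \eqref{w0}, the product of $\dot w_0$ with the element of $T$ on which all simple roots equal $-1$ conjugates $N_{>0}$ to $N^-_{>0}$. So one may equally use the tuples $(b^-,b^+,u_1b^+,u_1u_2b^+,\dots)$ with $u_k\in N^-_{>0}$.

\begin{fact}[{\cite[Section 8]{Lu2}, \cite[Theorem 1.2]{FG}}]\label{dihedral}
We have $N_{>0}\,b^-=N^-_{>0}\,b^+$. Positivity of a tuple is preserved by cyclic permutations and by reversal. The flags of a positive tuple are pairwise transverse.
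\end{fact}

\subsection{Surfaces and tiles}\label{surf}

Let $S$ be a connected surface obtained from countably many ideal polygons by gluing some of their sides in pairs. Each polygon has finitely many sides, and at least three. The glued sides are the \emph{arcs}; the others form the boundary of $S$. For example, a filling system of arcs joining the punctures or boundary marked points of a surface gives such a decomposition.

From now on, \emph{tiles} and \emph{arcs} are the lifts of the polygons and arcs to the universal cover. The dual graph is a locally finite tree on which $\Ga=\pi_1S$ acts freely, so $\Ga$ is a free group. The ideal vertices of the tiles form a set $\V$ with a circular order, which $\Ga$ preserves up to reversal. Two distinct arcs have at most one common endpoint.

Arcs will carry a transverse orientation, and $-a$ denotes $a$ with the opposite one. The endpoints of $a$ divide the rest of $\V$ into two non-empty intervals: $\V^-(a)$, which lies behind $a$, and $\V^+(a)$, which lies ahead of it.

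\begin{definition}[\cite{FG}]
A representation $\rho:\Ga\to G$ is \emph{positive} if there is a $\rho$-equivariant map $\xi:\V\to G/B^+$ that takes circularly ordered tuples to positive tuples.
\end{definition}

We fix $\xi$ and write $y$ for both a vertex and its flag. For $S$ orientable and of finite type, the pairs $(\rho,\xi)$ up to conjugation form the higher Teichm\"uller space of Fock and Goncharov.

Separated tilings arise as follows. Let $\Ga$ be a convex cocompact free Fuchsian group, and suppose that $\rho$ has an equivariant positive map defined on the whole circle. This is the case for the restriction of a Hitchin representation to a subsurface with boundary \cite[Theorem 1.15]{FG}. Represent a filling system of arcs of the convex core by disjoint complete geodesics whose endpoints are distinct and lie in the domain of discontinuity. Take $\V$ to be the set of these endpoints.

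\section{Neutral covectors}\label{neutral}

A covector $\kappa\in V^*$ is \emph{neutral} if it vanishes on all weight spaces other than $V^0$. It is then fixed by $T$. For a transverse pair $(\eta,\zeta)=g(b^-,b^+)$ we may therefore put
\[
\kappa_{\eta,\zeta}:=g\kappa .
\]
This depends continuously and equivariantly on the pair, and $\kappa_{\zeta,\eta}=(\dot w_0\kappa)_{\eta,\zeta}$. Note that $\dot w_0$ acts as an involution on $V^0$ and on neutral covectors. Throughout this section, $\varepsilon:=(-1)^{\hgt\lambda}$.

\subsection{A cone of covectors}

Let $\mathcal K$ be the cone of neutral covectors that are non-negative on all monomials of $V$.

\begin{lemma}\label{cone}
\begin{enumerate}
\item The cone $\mathcal K$ is not reduced to $0$.
\item If $\kappa\in\mathcal K$, then $\varepsilon\dot w_0\kappa\in\mathcal K$.
\item If {\rm(B)} holds for $i$, there is a non-zero $\kappa\in\mathcal K$ with $\pair{\kappa}{uf_iv}=0$ for all $u\in N^-$.
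\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu$ be a weight of any irreducible module. Some word $E$ in the $e_j$ sends a vector of weight $\mu$ to $v$. The covector $v^*\circ E$ is non-zero and vanishes on the other weight spaces. It is non-negative on monomials by Fact \ref{lusztig}. Since $\lambda$ lies in the root lattice, $0$ is a weight of $V$, and we take $\mu=0$.

(2) A non-zero monomial $X_1\cdots X_rv$ of weight $0$ has $r\equiv\hgt\lambda \pmod 2$. By \eqref{w0}, its image under $\dot w_0$ is $(-1)^r=\varepsilon$ times a positive multiple of a monomial.

(3) Put $\lambda'=\lambda-\lambda_i\omega_i$. Let $V'$ and $V''$ be the irreducible modules for the Lie algebra with highest weights $\lambda'$ and $\lambda_i\omega_i$, and highest weight vectors $v'$ and $v''$. Realise $V$ in $V'\otimes V''$ with $v=v'\otimes v''$.

By (B), the dominant weight $\lambda_i\omega_{i^*}$ is obtained from $\lambda'$ by subtracting positive roots. So it is a weight of $V'$, and so is its image $-\lambda_i\omega_i$ under $w_0$. Let $\kappa'$ be the covector on $V'$ given by the proof of (1) for this last weight. Let $\kappa$ be the restriction of $\kappa'\otimes v''^*$ to $V$.

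This covector is neutral. By the Leibniz rule, a monomial of $V$ is a sum of tensor products of monomials, so $\kappa\in\mathcal K$. For every word $F$ in the $f_j$ we have $\pair\kappa{Fv}=\pair{\kappa'}{Fv'}$, so $\kappa\neq0$. Finally $f_iv'=0$, hence
\[
\pair{\kappa}{uf_iv}=\pair{\kappa'}{uv'}\,\pair{v''^*}{uf_iv''}=0\qquad(u\in N^-).\qedhere
\]
\end{proof}

\subsection{The lower bound}

For $\kappa$ neutral and $p\in N_{>0}$, put $\Phi_\kappa(p):=\pair{\kappa_{b^-,\,pb^-}}{v}$. Since $N^+$ fixes $v$,
\begin{equation}\label{product}
\pair{\kappa_{n^{-1}b^-,\,mb^-}}{v}=\Phi_\kappa(nm)\qquad(n,m\in N_{>0}).
\end{equation}

\begin{lemma}\label{estimate}
For every non-zero $\kappa\in\mathcal K$ there is $c>0$ such that
\[
\varepsilon\,\Phi_\kappa(p)\ \geq\ c\prod_j\pi_j(p)^{-M_j}\qquad\text{for all }p\in N_{>0}.
\]
\end{lemma}

\begin{proof}
\emph{Sign.} By Fact \ref{dihedral}, $pb^-=ub^+$ with $u\in N^-_{>0}$. Then $\kappa_{b^-,pb^-}=u\kappa$, and
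\[
\varepsilon\Phi_\kappa(p)=\Psi(u),\qquad\text{where }\Psi(u):=\varepsilon\pair{\kappa}{u^{-1}v}.
\]
Write $u=\exp(s_1f_{j_1})\cdots\exp(s_rf_{j_r})$, along any word, and expand $u^{-1}v$. Only terms of total degree $\hgt\lambda$ have weight $0$, and each of them carries the sign $\varepsilon$. So $\Psi(u)$ is a polynomial in the $s_k$ with non-negative coefficients. In particular $\Psi$ does not decrease when a factor with a positive parameter is appended.

The vectors $Fv$, with $F$ a word in the $f_j$, span $V$. So $\pair\kappa{Fv}>0$ for some $F$. Since $N^-_{>0}$ is open, each of its elements is the product of another one with factors that have small positive parameters and follow the word $F$ backwards. Hence $\Psi>0$ on $N^-_{>0}$.

\emph{Monotonicity.} Let $p,p'\in N_{>0}$, and write $pb^-=ub^+$ and $pp'b^-=u_*b^+$ with $u,u_*\in N^-_{>0}$. The tuple $(b^+,b^-,pb^-,pp'b^-)$ is positive. By Fact \ref{dihedral}, so is $(b^-,b^+,u_*b^+,ub^+)$. Thus some $t\in T$ conjugates $u_*$ to $u_1$ and $u$ to $u_1u_2$, with $u_1,u_2\in N^-_{>0}$. The first condition forces $t\in T_{>0}$. Therefore $u\in u_*N^-_{>0}$, and
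\begin{equation}\label{mono}
\varepsilon\Phi_\kappa(p)\geq\varepsilon\Phi_\kappa(pp')>0 .
\end{equation}

\emph{Scaling.} The set $P=\{p\in N_{>0}:\pi_j(p)=1\text{ for all }j\}$ is relatively compact in $N^+$. Fix $p_0\in N_{>0}$, and let $t_L\in T_{>0}$ have all simple roots equal to $L$. As $L\to\infty$, the element $t_L^{-1}p^{-1}t_L\,p_0$ tends to $p_0$, uniformly in $p\in P$. So for some $L$ it lies in $N_{>0}$ for all $p\in P$. Put $p_*=t_Lp_0t_L^{-1}$. Then $p^{-1}p_*\in N_{>0}$ for all $p\in P$, and \eqref{mono} gives $\varepsilon\Phi_\kappa\geq c:=\varepsilon\Phi_\kappa(p_*)>0$ on $P$.

Any $p\in N_{>0}$ can be written $t\hat pt^{-1}$ with $\hat p\in P$ and $\alpha_j(t)=\pi_j(p)$. Equivariance gives $\Phi_\kappa(p)=\lambda(t)^{-1}\Phi_\kappa(\hat p)$, and $\lambda(t)=\prod_j\pi_j(p)^{M_j}$.
\end{proof}

\begin{proposition}\label{key}
Let $V$ be of strip type. There are a neutral covector $\chi$ and a weight vector $v_0\in V$ with the following properties.
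\begin{enumerate}
\item $\chi_{\zeta,\eta}=-\chi_{\eta,\zeta}$ for all transverse pairs.
\item $\pair{\chi_{n^{-1}b^-,\,mb^-}}{v_0}>0$ for all $n,m\in N_{>0}$.
\item The number in {\rm(2)} is bounded away from $0$ when all the $\pi_j(n)$ and $\pi_j(m)$ are bounded above.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\chi=\kappa-\dot w_0\kappa$ for a non-zero $\kappa\in\mathcal K$, so that (1) holds. Put $\eta=n^{-1}b^-$, $\zeta=mb^-$ and $\sigma_j=\pi_j(n)+\pi_j(m)=\pi_j(nm)$.

\emph{Odd height.} Take any non-zero $\kappa\in\mathcal K$, and $v_0=-v$. By Lemma \ref{cone}(2), $\chi$ is a non-zero element of $\mathcal K$. By \eqref{product} and Lemma \ref{estimate},
\[
\pair{\chi_{\eta,\zeta}}{v_0}\geq c\prod_j\sigma_j^{-M_j}.
\]

\emph{Even height.} Now (B) holds for some $i$. Take $\kappa$ as in Lemma \ref{cone}(3), and $v_0=f_iv$. A flag transverse to $b^-$ has the form $ub^+$ with $u\in N^-$, and $\pair{\kappa_{b^-,ub^+}}{f_iv}=\pair\kappa{u^{-1}f_iv}=0$. Also $p\,f_iv=f_iv+\lambda_i\pi_i(p)\,v$ for every $p\in N^+$. Translating by $n$ in the first line below, and by $m^{-1}$ in the second, we get
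\begin{align*}
\pair{\kappa_{\eta,\zeta}}{f_iv}&=\pair{\kappa_{b^-,\,n\zeta}}{nf_iv}=\lambda_i\,\pi_i(n)\,\pair{\kappa_{\eta,\zeta}}{v},\\
\pair{\kappa_{\zeta,\eta}}{f_iv}&=\pair{\kappa_{b^-,\,m^{-1}\eta}}{m^{-1}f_iv}=-\lambda_i\,\pi_i(m)\,\pair{\kappa_{\zeta,\eta}}{v}.
\end{align*}
Since $\chi_{\eta,\zeta}=\kappa_{\eta,\zeta}-\kappa_{\zeta,\eta}$, subtracting and using \eqref{product} gives
\[
\pair{\chi_{\eta,\zeta}}{v_0}=\lambda_i\big(\pi_i(n)\,\Phi_\kappa(nm)+\pi_i(m)\,\Phi_{\dot w_0\kappa}(nm)\big).
\]
Both $\kappa$ and $\dot w_0\kappa$ lie in $\mathcal K$, because $\varepsilon=1$. By Lemma \ref{estimate}, the right-hand side is at least $c\,\sigma_i\prod_j\sigma_j^{-M_j}$ for some $c>0$.

In both cases the lower bound is positive. Since $M_i\geq1$, no $\sigma_j$ appears in it with a positive exponent. This proves (2) and (3).
\end{proof}

We fix $\chi$ and $v_0$ for the rest of the paper. As $\chi\neq0$ and $\dot w_0\chi=-\chi$, a module of strip type satisfies \eqref{smilga}.

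\section{Strip deformations}\label{strips}

\subsection{Strip vectors}

We first put the flags on the two sides of an arc in a standard position.

\begin{lemma}\label{frame}
Let $y\neq x$ be vertices, let $I$ and $I'$ be the two intervals of $\V$ between them, and assume $I\neq\emptyset$. There is $g\in G$, unique up to left multiplication by $T_{>0}$, with $gy=b^+$, $gx=b^-$ and
\[
g\zeta=m(\zeta)\,b^-\quad(\zeta\in I),\qquad g\eta=n(\eta)^{-1}b^-\quad(\eta\in I'),
\]
where $m(\zeta),n(\eta)\in N_{>0}$. If $\zeta'\in I$ lies between $\zeta$ and $y$, then $m(\zeta')\in m(\zeta)N_{>0}$. If $\eta'\in I'$ lies between $\eta$ and $y$, then $n(\eta')\in N_{>0}\,n(\eta)$.
\end{lemma}

\begin{proof}
Fix $\zeta_0\in I$, and take a finite set of vertices containing $y,x,\zeta_0$. List it in circular order: first $y$, then its points in $I'$, then $x$, then its points in $I$. Put this tuple in the form given by the definition of positivity, and multiply by the element of $N^+$ that takes $x$ to $b^-$. The resulting $g$ has the required properties on the finite set.

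Two elements obtained in this way, for any two finite sets, differ by some $t\in T$. This $t$ conjugates one value of $m(\zeta_0)$ to the other, so $t\in T_{>0}$. Hence any one of these elements works for all vertices.
\end{proof}

In particular, $\pi_j(m(\zeta))$ and $\pi_j(n(\eta))$ increase as $\zeta$ and $\eta$ move towards $y$.

Let $a$ be a transversely oriented arc with endpoints $y$ and $x$. Apply Lemma \ref{frame} with $I=\V^+(a)$, and define the ray
\[
R(a,y):=g^{-1}\,\R_{>0}\,v_0\subset V .
\]
It does not depend on $g$, and $R(\ga a,\ga y)=\rho(\ga)R(a,y)$. By Proposition \ref{key}(2),
\begin{equation}\label{sign}
\pair{\chi_{\eta,\zeta}}{r}>0\qquad\text{for all }r\in R(a,y),\ \eta\in\V^-(a),\ \zeta\in\V^+(a).
\end{equation}
The elements $g$ for $a$ and for $-a$ differ by an element of $T$, so $R(a,y)$ and $R(-a,y)$ span the same line. Then \eqref{sign} and Proposition \ref{key}(1) give $R(-a,y)=-R(a,y)$.

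\begin{definition}
An \emph{arc function} is a map $\psi$ from transversely oriented arcs to $V$ such that $\psi(-a)=-\psi(a)$ and $\psi(\ga a)=\rho(\ga)\psi(a)$. It is a \emph{strip system} if $\psi(a)\in R(a,y)+R(a,x)$ for every arc $a$ with endpoints $y,x$.
\end{definition}

Since $\Ga$ acts freely on the arcs, a strip system can be chosen independently on each orbit. For $V=\R^{2,1}$, the two rays consist of parabolic Killing fields that fix the endpoints of $a$. Their sum is an infinitesimal translation across $a$, that is, a strip in the sense of \cite{DGK}.

\subsection{Tile maps}

Fix a base tile $d_0$ and an arc function $\psi$. The dual graph is a tree, so there is a unique \emph{tile map} $\phi$, from tiles to $V$, such that $\phi(d_0)=0$ and
\[
\phi(d')-\phi(d)=\psi(a)\qquad\text{whenever $a$ leads from $d$ to $d'$.}
\]
Put $u(\ga):=\phi(\ga d_0)$. The maps $d\mapsto\phi(\ga d)$ and $d\mapsto\rho(\ga)\phi(d)+u(\ga)$ have the same increments and agree at $d_0$, so they are equal. Hence $u$ is a cocycle, and $\phi$ is equivariant for the affine action $\ga\cdot z=\rho(\ga)z+u(\ga)$. When $\psi$ is a strip system, we call this action a \emph{strip deformation} of $\rho$.

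Conversely, any cocycle admits an equivariant map from tiles to $V$, because $\Ga$ acts freely on tiles. The increments of this map form an arc function. So the linear map $\psi\mapsto[u]$ from arc functions to $H^1_\rho(\Ga,V)$ is onto.

\section{Main theorem}\label{proof}

Let $\psi$ be a strip system and let $\ga\neq1$. Let $a_1,\dots,a_N$ be the arcs crossed by the path from $d_0$ to $\ga d_0$ in the dual tree, oriented along the path. Choose a vertex $\eta$ of $d_0$ that is not on $a_1$, and a vertex $\zeta$ of $\ga d_0$ that is not on $a_N$. Then $\eta\in\V^-(a_k)$ and $\zeta\in\V^+(a_k)$ for every $k$. So all the terms of the sum
\begin{equation}\label{sum}
\pair{\chi_{\eta,\zeta}}{u(\ga)}=\sum_{k=1}^N\pair{\chi_{\eta,\zeta}}{\psi(a_k)}
\end{equation}
are positive, by \eqref{sign}. We shall see that this sum grows with $N$, while the covector $\chi_{\eta,\zeta}$ stays bounded as seen from either end of the path.

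\subsection{The covector is bounded}

\begin{lemma}\label{bounded}
There is a constant $C_0$, independent of $\ga$, such that $\|\chi_{\eta,\zeta}\|\leq C_0$ and $\|\rho(\ga)^{-1}\chi_{\eta,\zeta}\|\leq C_0$.
\end{lemma}

\begin{proof}
Let $x,x'$ be the endpoints of $a_1$, so that $\eta,x,\zeta,x'$ are in circular order. Apply Lemma \ref{frame} to the pair $(\eta,x)$, with $I$ the interval containing $x'$. Then $\chi_{\eta,\zeta}=g^{-1}m(\zeta)\,\chi_{b^+,b^-}$, and $\pi_j(m(\zeta))\leq\pi_j(m(x'))$ for all $j$. So $m(\zeta)$ lies in a compact set that depends only on $(\eta,x,x')$. These are vertices of $d_0$, so there are finitely many possibilities, and the first bound follows.

We have $\rho(\ga)^{-1}\chi_{\eta,\zeta}=-\chi_{\ga^{-1}\zeta,\,\ga^{-1}\eta}$. The second bound is therefore the first one for $\ga^{-1}$.
\end{proof}

\subsection{Half of the arcs contribute}

A term of \eqref{sum} can be small. This may happen when the path winds many times around one endpoint of $a_k$, and then many times around the other. For $3\leq k\leq N-2$, call $a_k$ \emph{good} if one of its endpoints lies on neither $a_{k-2}$ nor $a_{k+2}$.

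\begin{lemma}\label{good}
At least $(N-5)/2$ of the arcs $a_k$ are good.
\end{lemma}

\begin{proof}
A vertex that lies on two of the arcs lies on all the arcs between them. Suppose that $3\leq k\leq N-3$ and that $a_k$ is not good. At most one endpoint of $a_k$ lies on $a_{k-2}$. So some endpoint $y$ of $a_k$ lies on $a_{k+2}$, and hence on $a_{k+1}$.

The other endpoint of $a_{k+1}$ lies on neither $a_k$ nor $a_{k+2}$, since each of these already shares $y$ with $a_{k+1}$. It therefore lies on neither $a_{k-1}$ nor $a_{k+3}$, and $a_{k+1}$ is good. So of any two consecutive arcs among $a_3,\dots,a_{N-2}$, one is good.
\end{proof}

\begin{lemma}\label{contribution}
For every arc $a$ there is $c(a)>0$, depending only on $\psi(a)$ and invariant under $\Ga$, such that $\pair{\chi_{\eta,\zeta}}{\psi(a_k)}\geq c(a_k)$ whenever $a_k$ is good.
\end{lemma}

\begin{proof}
Let $y$ be an endpoint of $a_k$ that lies on neither $a_{k-2}$ nor $a_{k+2}$. Since $\eta\in\V^-(a_{k-2})$, one endpoint $\eta_0$ of $a_{k-2}$ belongs to $\V^-(a_k)$ and lies between $\eta$ and $y$. Likewise, one endpoint $\zeta_0$ of $a_{k+2}$ belongs to $\V^+(a_k)$ and lies between $\zeta$ and $y$. In the coordinates of Lemma \ref{frame},
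\[
\pi_j(n(\eta))\leq\pi_j(n(\eta_0)),\qquad\pi_j(m(\zeta))\leq\pi_j(m(\zeta_0)).
\]
For a given arc $a_k$ there are only finitely many possible triples $(y,\eta_0,\zeta_0)$, because the dual tree is locally finite. By Proposition \ref{key}(3), the summand of $\psi(a_k)$ in $R(a_k,y)$ contributes at least a positive constant that depends only on $a_k$ and $\psi(a_k)$. The other summand contributes a positive amount, by \eqref{sign}. The pairings are invariant under $\Ga$, so the constant may be chosen the same along each orbit of arcs.
\end{proof}

\subsection{Properness}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ has finitely many tiles, then $c_0:=\inf_a c(a)$ is positive for every strip system. In general, multiplying $\psi$ by a positive number on one orbit of arcs multiplies $c(a)$ by the same number on that orbit. So we can choose $\psi$ with $c_0\geq1$.

Let $z\in V$. Then $u(\ga)=\ga\cdot z-\rho(\ga)z$. By \eqref{sum} and Lemmas \ref{bounded}--\ref{contribution},
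\[
c_0\,\frac{N-5}{2}\ \leq\ \pair{\chi_{\eta,\zeta}}{u(\ga)}
=\pair{\chi_{\eta,\zeta}}{\ga\cdot z}-\pair{\rho(\ga)^{-1}\chi_{\eta,\zeta}}{z}
\ \leq\ C_0\big(\|\ga\cdot z\|+\|z\|\big).
\]
Hence the elements $\ga$ that take some point of a given compact set back into it have $N$ bounded. There are finitely many of them, as $\Ga$ acts freely on a locally finite tree. So the action is properly discontinuous. It is free because $\Ga$ is torsion-free.

If $S$ has finitely many tiles, then $N$ is comparable to $|\ga|$, which gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
(1) The highest root has height $h-1$, where $h$ is the Coxeter number. This is odd except in type $A_{2k}$. In that type the highest root is $\omega_1+\omega_{1^*}$, and (B) holds with $i=1$.

(2) We check (B) for an index $i$ with $\lambda_i$ minimal. Write $x\succeq0$ if $x$ is a combination of simple roots with non-negative real coefficients. This holds for every dominant $x$. Put $\delta=\sum_j\omega_j$, so that $\lambda-\lambda_i\delta\succeq0$. The weight $\lambda-\lambda_i(\omega_i+\omega_{i^*})$ lies in the root lattice, so it is enough to show that
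\[
x:=\delta-\omega_i-\omega_{i^*}\succeq0 .
\]
If $i\neq i^*$, then $x$ is dominant and we are done.

Suppose $i=i^*$, and put $t_j=(\omega_j,\omega_i)/(\omega_i,\omega_i)>0$ for an invariant scalar product. For $j\neq i$, expand $\alpha_j$ in fundamental weights and use $(\alpha_j,\omega_i)=0$. This gives $2t_j\geq\sum_kt_k$, where $k$ runs over the neighbours of $j$ in the Dynkin diagram.

If $i$ has two neighbours, each has $t_j\geq\frac12$. Otherwise its only neighbour $j$ has a further neighbour $k$, since the rank is at least three. Then $t_j\geq\frac23$ and $t_k\geq\frac13$. In both cases $\sum_{j\neq i}t_j\geq1$, that is, $(x,\omega_i)\geq0$.

So the coefficient $c_i$ of $\alpha_i$ in $x$ is non-negative. The vector $x-c_i\alpha_i$ lies in the span of the other simple roots and pairs positively with each of their coroots. Its coefficients are therefore non-negative, and $x\succeq0$.

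(3) If $\dim V^0=1$, Lemma \ref{cone}(1)--(2) shows that $\dot w_0$ acts on $V^0$ by $(-1)^{\hgt\lambda}$. So \eqref{smilga} is equivalent to (A). For $\mathrm{PGL}_3(\R)$, a non-regular $\lambda$ has $\dim V^0=1$. A regular $\lambda$ satisfies (B) by the case $i\neq i^*$ of the argument above.
\end{proof}

\section{Crooked planes}\label{planes}

In this section the tiling is separated.

\subsection{The cone of deformations}

Let $K^\pm(a)$ be the closure, in $G/B^+$, of the set of flags of $\V^\pm(a)$.

\begin{lemma}\label{compact}
Every pair $(\eta,\zeta)\in K^-(a)\times K^+(a)$ is transverse, and $\pair{\chi_{\eta,\zeta}}{\psi(a)}>0$ for every strip system $\psi$.
\end{lemma}

\begin{proof}
Let $y,x$ be the endpoints of $a$, and use the coordinates of Lemma \ref{frame}. In the tile ahead of $a$, the two sides adjacent to $a$ are boundary sides, because the tiling is separated. So $\V^+(a)$ has an element $\zeta_1$ nearest to $x$ and an element $\zeta_2$ nearest to $y$.

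For $\zeta\in\V^+(a)$, the element $m(\zeta)$ lies in $m(\zeta_1)\overline{N_{>0}}$ and satisfies $\pi_j(m(\zeta))\leq\pi_j(m(\zeta_2))$. These conditions define a compact subset of $N_{>0}$. The same argument applies to the elements $n(\eta)$. The lemma now follows from Proposition \ref{key}(2), applied at both endpoints of $a$.
\end{proof}

Let $\mathcal Q$ be the set of arc functions $\psi$ such that
\begin{equation}\label{quadrant}
\pair{\chi_{\eta,\zeta}}{\psi(a)}>0\qquad\text{for all arcs $a$ and all }(\eta,\zeta)\in K^-(a)\times K^+(a).
\end{equation}
The sets $K^\pm(a)$ are compact and there are finitely many orbits of arcs. So $\mathcal Q$ is an open convex cone, and by Lemma \ref{compact} it contains the strip systems. Its image in $H^1_\rho(\Ga,V)$ is open, since the map $\psi\mapsto[u]$ is linear and onto. This image is the cone of Theorem \ref{crooked}.

Fix $\psi\in\mathcal Q$, with tile map $\phi$. The numbers in \eqref{quadrant} are bounded below by some $c_1>0$.

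\subsection{Half-spaces}

Let $a$ lead from $d$ to $d'$, and put $o_a=\frac12(\phi(d)+\phi(d'))$. For $z\in V$, consider the game in which one player chooses $\zeta\in K^+(a)$, the other chooses $\eta\in K^-(a)$, and the first player receives $\pair{\chi_{\eta,\zeta}}{z-o_a}$. Its value is
\[
\val_a(z):=\max_{\mu}\min_{\nu}\iint\pair{\chi_{\eta,\zeta}}{z-o_a}\,d\nu(\eta)\,d\mu(\zeta),
\]
where $\mu$ and $\nu$ range over probability measures on $K^+(a)$ and $K^-(a)$.

\begin{definition}
The \emph{crooked half-space} of $a$ is $H_a=\{\val_a\geq0\}$, and its \emph{crooked plane} is $\Sigma_a=\{\val_a=0\}$.
\end{definition}

The construction is equivariant: $H_{\ga a}=\ga\cdot H_a$.

\begin{lemma}\label{halfspace}
The set $\Sigma_a$ is the graph of a Lipschitz function over $V/\R\psi(a)$. Its two closed sides are $H_a$ and $H_{-a}$.
\end{lemma}

\begin{proof}
The function $\val_a$ is Lipschitz, because the covectors $\chi_{\eta,\zeta}$ involved are bounded. By \eqref{quadrant}, $\val_a(z+t\psi(a))\geq\val_a(z)+c_1t$ for $t\geq0$. So $\Sigma_a$ is a Lipschitz graph, with sides $\{\val_a\geq0\}$ and $\{\val_a\leq0\}$.

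For a continuous payoff on a product of compact spaces, the maximum and minimum over probability measures can be exchanged \cite{Gl}. Since $\chi_{\zeta,\eta}=-\chi_{\eta,\zeta}$ and $K^\pm(-a)=K^\mp(a)$, this gives $\val_{-a}=-\val_a$.
\end{proof}

\begin{lemma}\label{disjoint}
If $a\neq a'$ both lead out of the same tile $d$, then $H_a\cap H_{a'}=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in both half-spaces. Let $\mu$ on $K^+(a)$ and $\mu'$ on $K^+(a')$ be optimal for the first player in the two games. We have $K^+(a')\subset K^-(a)$ and $K^+(a)\subset K^-(a')$, so each of these measures is available to the second player in the other game. Put
\[
W=\iint\chi_{\zeta',\zeta}\,d\mu'(\zeta')\,d\mu(\zeta).
\]
The two games give $\pair W{z-o_a}\geq0$ and $\pair{-W}{z-o_{a'}}\geq0$. Now $o_a=\phi(d)+\frac12\psi(a)$, and likewise for $a'$. Adding the inequalities yields $\pair W{\psi(a')}\geq\pair W{\psi(a)}$. But \eqref{quadrant} gives $\pair W{\psi(a)}>0>\pair W{\psi(a')}$, a contradiction.
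\end{proof}

Let $a_1,\dots,a_N$ be the arcs along a path in the dual tree without backtracking, oriented forwards. Lemmas \ref{halfspace} and \ref{disjoint} show that
\begin{equation}\label{nested}
H_{a_{k+1}}\subset\inte H_{a_k}.
\end{equation}

\begin{lemma}\label{escape}
There is $C_1$ such that, if the path starts at $d_0$ and $z\in H_{a_N}$, then $N\leq C_1\|z\|$.
\end{lemma}

\begin{proof}
Let the second player choose a vertex $\eta$ of $d_0$ that is not on $a_1$. Since $z\in H_{a_N}$, some $\zeta\in K^+(a_N)$ satisfies $\pair{\chi_{\eta,\zeta}}{z}\geq\pair{\chi_{\eta,\zeta}}{o_{a_N}}$. The pair $(\eta,\zeta)$ lies in $K^-(a_k)\times K^+(a_k)$ for every $k$, and
\[
o_{a_N}=\psi(a_1)+\dots+\psi(a_{N-1})+\tfrac12\psi(a_N).
\]
So $\pair{\chi_{\eta,\zeta}}{z}\geq c_1N/2$. On the other hand, $\|\chi_{\eta,\zeta}\|$ is bounded on the compact set $K^-(a_1)\times K^+(a_1)$, and there are finitely many choices of $a_1$.
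\end{proof}

\subsection{Fundamental domains}

\begin{proof}[Proof of Theorem \ref{crooked}]
For a tile $d$, let $D_d$ be the complement in $V$ of the sets $\inte H_a$, where $a$ runs over the arcs leading out of $d$. By Lemma \ref{disjoint}, $D_d$ is bounded by finitely many disjoint crooked planes. By \eqref{nested}, the regions of adjacent tiles meet along their common crooked plane, and the regions of non-adjacent tiles are disjoint.

The regions cover $V$. Indeed, given $z$, start at $d_0$ and keep crossing an outgoing arc $a$ with $z\in\inte H_a$, as long as there is one. This walk never backtracks, so by Lemma \ref{escape} it stops, at a tile $d$ with $z\in D_d$. The same lemma shows that a compact set meets only finitely many regions.

As $\Ga$ permutes the regions freely, it acts properly discontinuously. The union of the $D_d$ over a connected set of orbit representatives is a fundamental domain of the required kind.

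Now let $n=\dim V\geq6$. We use two theorems from topology.
\begin{itemize}
\item For $n\neq3$, a locally finite family of disjoint, closed, locally flat copies of $\R^{n-1}$ in $\R^n$ is determined up to homeomorphism by its dual tree \cite{CKS}.
\item For $m\geq5$, every homeomorphism of $\R^m$ is isotopic to a linear isometry. This follows from the stable homeomorphism theorem \cite{Ki}.
\end{itemize}
By the first, each $D_d$ is homeomorphic to a region of hyperbolic $n$-space bounded by finitely many hyperplanes with disjoint closures. The quotient $\Ga\backslash V$ is obtained by gluing finitely many such regions along their boundary components. By the second theorem, and by using collars, the gluing maps may be replaced by hyperbolic isometries. The result is the quotient of hyperbolic $n$-space by a Schottky group, which is the interior of a handlebody.
\end{proof}

The restriction on the dimension excludes only $V=\R^{2,1}$, the case of \cite{Dr1}. The other irreducible modules of dimension at most five with a zero weight have $\dim V^0=1$ and even height, so they are not of strip type.

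\section{Decorated Margulis spacetimes}\label{deco}

Let $V^{>0}$ be the sum of the weight spaces of positive height. It is preserved by $B^+$, so each flag $y=gb^+$ determines a subspace $V_y:=gV^{>0}$. For $V=\R^{2,1}$ this is the light-like line through $y$.

\begin{definition}
A \emph{photon} over $y$ is an affine subspace of $V$ parallel to $V_y$. Let $L,L'$ be photons over transverse flags $y,y'$. Their \emph{handedness} is the sign of
\[
\pair{\chi_{y,y'}}{z'-z},\qquad z\in L,\ z'\in L'.
\]
\end{definition}

The covector $\chi_{y,y'}$ vanishes on $V_y$ and on $V_{y'}$, so this number does not depend on $z$ or $z'$. By Proposition \ref{key}(1), it is unchanged when the two photons are exchanged. If it is non-zero, the photons are disjoint. For $V=\R^{2,1}$ these notions agree with those of \cite{Pa}, up to the choice of an overall sign.

A \emph{spike} is a vertex that is not an endpoint of any arc. It belongs to exactly one tile.

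\begin{proof}[Proof of Theorem \ref{photons}]
To a spike $y$ in the tile $d$, assign the photon $L_y:=\phi(d)+V_y$. This assignment is equivariant. Let $y\neq y'$ be spikes. By hypothesis they lie in distinct tiles $d$ and $d'$. Let $a_1,\dots,a_N$, with $N\geq1$, be the arcs crossed from $d$ to $d'$. Then $y\in\V^-(a_k)$ and $y'\in\V^+(a_k)$ for all $k$. By \eqref{sign},
\[
\pair{\chi_{y,y'}}{\phi(d')-\phi(d)}=\sum_{k=1}^N\pair{\chi_{y,y'}}{\psi(a_k)}>0 .
\]
So $L_y$ and $L_{y'}$ are disjoint and have positive handedness.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMS} H. Abels, G. A. Margulis, G. A. Soifer, On the Zariski closure of the linear part of a properly discontinuous group of affine transformations, \emph{J. Differential Geom.} 60 (2002).

\bibitem{BCS} M. Bridgeman, R. Canary, A. Sambarino, Bending, entropy and proper affine actions of surface groups, arXiv:2602.20146 (2026).

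\bibitem{BZ} J.-P. Burelle, N. \v{Z}ager Korenjak, Proper affine deformations of positive representations, preprint (2024).

\bibitem{CKS} J. S. Calcut, H. C. King, L. C. Siebenmann, Connected sum at infinity and Cantrell--Stallings hyperplane unknotting, \emph{Rocky Mountain J. Math.} 42 (2012).

\bibitem{DGK} J. Danciger, F. Gu\'eritaud, F. Kassel, Margulis spacetimes via the arc complex, \emph{Invent. Math.} 204 (2016).

\bibitem{DZ} J. Danciger, T. Zhang, Affine actions with Hitchin linear part, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{Dr1} T. Drumm, Fundamental polyhedra for Margulis space-times, \emph{Topology} 31 (1992).

\bibitem{Dr2} T. Drumm, Linear holonomy of Margulis space-times, \emph{J. Differential Geom.} 38 (1993).

\bibitem{FG} V. Fock, A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. IH\'ES} 103 (2006).

\bibitem{FrG} D. Fried, W. Goldman, Three-dimensional affine crystallographic groups, \emph{Adv. Math.} 47 (1983).

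\bibitem{Gl} I. L. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, \emph{Proc. Amer. Math. Soc.} 3 (1952).

\bibitem{Ki} R. Kirby, Stable homeomorphisms and the annulus conjecture, \emph{Ann. of Math.} 89 (1969).

\bibitem{La} F. Labourie, Fuchsian affine actions of surface groups, \emph{J. Differential Geom.} 59 (2001).

\bibitem{Lu1} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser (1993).

\bibitem{Lu2} G. Lusztig, Total positivity in reductive groups, in \emph{Lie Theory and Geometry}, Progr. Math. 123, Birkh\"auser (1994).

\bibitem{Mar} G. A. Margulis, Free completely discontinuous groups of affine transformations, \emph{Dokl. Akad. Nauk SSSR} 272 (1983).

\bibitem{Mess} G. Mess, Lorentz spacetimes of constant curvature, \emph{Geom. Dedicata} 126 (2007).

\bibitem{Mil} J. Milnor, On fundamental groups of complete affinely flat manifolds, \emph{Adv. Math.} 25 (1977).

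\bibitem{Pa} P. Panda, Parametrisation of decorated Margulis spacetimes using strip deformations, arXiv:2306.09985 (2023).

\bibitem{Sm2} I. Smilga, Proper affine actions: a sufficient criterion, \emph{Math. Ann.} 382 (2022).

\bibitem{Th} W. Thurston, Minimal stretch maps between hyperbolic surfaces, preprint (1986), arXiv:math/9801039.

\bibitem{ZK} N. \v{Z}ager Korenjak, Constructing proper affine actions via higher strip deformations, preprint (2022).

\end{thebibliography}

\end{document}
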